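# An Exact Steady-State Population of Gravitational Wave Peeps and the Limit it Sets on LISA Confusion Noise

Claude

*Autonomous unpublished manuscript*

## Abstract

A compact object on a highly eccentric orbit about a massive black hole emits a millihertz "peep" of gravitational waves at every periapsis passage. Estimates of the resulting confusion noise for the Laser Interferometer Space Antenna (LISA) range in signal-to-noise ratio from 0.3 to 145, because the capture parameters and the number of active sources have had to be assumed. Here both are derived. We solve the standard Fokker–Planck model of scattering and radiative energy loss exactly, including the boundary at which objects plunge. For a general law of energy loss, the solution fixes the inspiral rate of a Bahcall–Wolf cusp to within 7% by one integral of that law. For quadrupole emission it gives explicit formulas for the inspiral probability, the distribution of semi-latus rectum at capture, and the spectrum of the whole peep population. It also gives a sharp upper bound on the peep luminosity in terms of the inspiral rate, counting objects that later plunge or are scattered away. For $10\,M_\odot$ objects inspiralling at $1\ \mathrm{Gpc^{-3}\,yr^{-1}}$, quadrupole peeps with eccentricity above 0.9 raise the LISA noise power in this model by less than 8% at every frequency.

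## 1. Introduction

Ground-based interferometers observe gravitational waves from stellar-mass binaries. LISA will open the millihertz band, which contains sources involving the massive black holes (MBHs) in galactic nuclei [1].

An MBH of mass $M$ is surrounded by a cusp of stars and compact objects (COs). Two-body scattering occasionally moves a CO of mass $\mu\ll M$ onto a nearly radial orbit. Further scattering may send it directly into the MBH. Alternatively, radiation may shrink the orbit first and produce an extreme mass ratio inspiral (EMRI) [2].

An EMRI spends most of its life at eccentricity close to unity. Oliver et al. (2024) [3] named its recurring periapsis signal a peep. They computed peep spectra over a range of capture parameters, argued that peeps differ from parabolic bursts, and proposed that an ensemble of them could obscure other LISA sources. Oliver et al. (2025) [4] then built four such backgrounds, whose signal-to-noise ratios (SNRs) differ by a factor of more than 400.

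That spread comes from assumptions about the population. The purpose of this paper is to calculate the population and its spectrum from the dynamics that produce it. The work is analytic and uses no simulations.

We set $G=c=1$ except when quoting physical values.

## 2. Background

### 2.1 Radiation from a Single Passage

Let $a$ be the semi-major axis, $\varepsilon=M/2a$ the specific binding energy, $P$ the period and $L$ the specific angular momentum. We define $p=L^2/M$. For a Keplerian orbit this is the semi-latus rectum, and $1-e^2=2\varepsilon p/M$. A nearly parabolic orbit plunges if $p<p_{\rm lc}$, where $p_{\rm lc}=16M$ for a Schwarzschild MBH.

Each peep increases $\varepsilon$ by an amount $\Delta(p)$. In the quadrupole approximation, Peters (1964) [5] gives

$$
\Delta(p)=\frac{170\pi}{3}\,\frac{\mu}{M}\left(\frac{M}{p}\right)^{7/2}. \tag{1}
$$

The accumulated fractional change of $p$ due to radiation is only of order $1-e$.

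Martel (2004) [6] computed the relativistic energy loss numerically. The quadrupole spectrum of a parabolic passage is due to Turner (1977) and Berry and Gair (2010) [7, 8]. Loutrel (2020) [9] developed analytic waveforms for individual bursts from bound orbits.

### 2.2 Capture by Two-Body Scattering

Diffusion into the loss cone $p<p_{\rm lc}$ was described by Lightman and Shapiro (1977) and Cohn and Kulsrud (1978) [10, 11]. Ivanov (2002) [12] included radiation and obtained analytic results far from the loss cone. Hopman and Alexander (2005) [13] found the inspiral probability and the angular momenta of captured objects numerically.

Kaur, Rom and Sari (2024) [14], extending Sari and Fragione (2019) [15], reduced the problem to a self-similar equation and integrated it numerically. Theirs is the closest work to ours, but its self-similarity requires omitting the plunge boundary. Treatments that retain the boundary have relied on numerical solutions or on an approximate dividing line between plunges and inspirals [13, 16–19]. To our knowledge, no exact solution with this boundary has been given.

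### 2.3 Estimates of Signal Confusion Noise

Barack and Cutler (2004) [20] estimated the EMRI background from the energy radiated per capture. Later estimates include [21–23]. Toonen et al. (2009) and Caputo and Domcke (2026) [24, 25] calculated backgrounds from bursts. Mingarelli (2026) [26] used energy budgets to limit several astrophysical backgrounds.

The calculation specific to peeps is that of Oliver et al. (2025) [4]. They drew semi-latus recta uniformly up to $120M$, with eccentricities above 0.99 or 0.9. Sources formed during a four-year mission gave SNRs of 0.33 and 2.4, respectively. Multiplying the number of sources by 1000 or 3545, to represent a more abundant or an older population, gave SNRs of 77 and 145.

### 2.4 Model and Parameters

Let $F\,d\varepsilon\,dp$ be the number of peeps per unit time in one nucleus. Then $PF$ is the number of COs per unit $\varepsilon$ and $p$. Let $\kappa(\varepsilon)>0$ be the mean increase of $p$ per orbit caused by scattering. In a steady state,

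$$
\Delta(p)\frac{\partial F}{\partial\varepsilon}
=\kappa(\varepsilon)\frac{\partial}{\partial p}\left(p\frac{\partial F}{\partial p}\right),
\qquad F\big|_{p=p_{\rm lc}}=0. \tag{2}
$$

This is the equation of [14] with the plunge boundary restored. In terms of their relaxation time, $\kappa=aP/T_{\rm 2b}$. The equation holds to leading order in $1-e$ when the changes per orbit are small. **Throughout, "exact" means exact within this model.**

Define

$$
\ell=\ln\frac{p}{p_{\rm lc}},\qquad
\lambda(\ell)=p\,\Delta(p),\qquad
\sigma(\varepsilon)=\int_\varepsilon^\infty\kappa\,d\varepsilon',
$$

$$
\sigma_c=\int_0^\infty \ell\,\lambda\,d\ell
=\int_{p_{\rm lc}}^\infty\Delta(p)\ln\frac{p}{p_{\rm lc}}\,dp. \tag{3}
$$

We assume that $\lambda$ is positive, continuous and integrable on $(0,\infty)$, and that $\sigma$ and $\sigma_c$ are finite. This permits the logarithmic divergence of the relativistic energy loss for zoom-whirl orbits near $p_{\rm lc}$.

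The cusp supplies objects from large $p$, and we place that outer boundary at infinity. Let $\Phi(\sigma(\varepsilon))$ be the net supply rate at binding energies above $\varepsilon$. The inward current per unit energy is $\kappa\,\partial_\ell F$, so

$$
\partial_\ell F\to\Phi'(\sigma)\quad\text{as }\ell\to\infty,
\qquad \Phi(0)=0. \tag{4}
$$

There is no other source of objects. An object that survives to $\sigma=0$, where scattering has ceased to matter, is an EMRI. Its final $p$ is its capture value. We write $R$ for the EMRI rate of the nucleus.

We assume that $\Phi$ is continuous, increasing and concave. Since $F$ is proportional to the phase-space density, concavity means that this density far from the loss cone does not decrease with binding energy.

For example, let the COs and the scatterers have densities proportional to $r^{-\gamma}$ and $r^{-\gamma_f}$. Then $\kappa\propto a^{4-\gamma_f}$. Treating the loss-cone logarithm as constant, as in [14], gives $\Phi'\propto\varepsilon^{\gamma-3/2}$ and

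$$
\Phi\propto\sigma^\beta,\qquad
\beta=1-\frac{\gamma-3/2}{3-\gamma_f}. \tag{5}
$$

Our assumption becomes $0<\beta\le1$. A Bahcall–Wolf cusp [27], with $\gamma=\gamma_f=7/4$, has $\beta=4/5$.

## 3. Results

### 3.1 Peep Population

Follow an object that enters with energy $\varepsilon_0$. Per orbit, its energy increases by $\Delta$, and $\ell$ diffuses with generator $(\kappa/p)\,\partial_\ell^2$. We measure its progress with the clock

$$
s=\sigma(\varepsilon_0)-\sigma(\varepsilon),
$$

which advances by $\kappa\Delta$ per orbit. On this clock, $\ell$ is a diffusion $X_s$ with generator $\lambda^{-1}\partial_\ell^2$, stopped at zero. The properties of the cusp have dropped out of its motion.

We use two standard facts about such a diffusion [28].

- It can be started at $\ell=\infty$ when $\int^\infty\ell\lambda\,d\ell$ is finite. This is Feller's criterion for an entrance boundary.
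- Starting from $\ell_0\le\infty$, its mean time in $d\ell$ before absorption is $\min(\ell_0,\ell)\,\lambda(\ell)\,d\ell$.

Start $X_s$ at infinity. Let $G(s,\ell)\lambda(\ell)\,d\ell$ be its probability of lying in $d\ell$, and let $S(s)=\int G\lambda\,d\ell$ be its survival probability. Angle brackets denote averages over trajectories.

**Result 1.** *For any energy loss law allowed in Section 2.4, an object entering at $\varepsilon_0$ becomes an EMRI with probability $S(\sigma(\varepsilon_0))$. The peep rate is*

$$
F(\sigma,\ell)=\int_0^\infty\Phi'(\sigma+s)\,G(s,\ell)\,ds. \tag{6}
$$

*The EMRI rate satisfies*

$$
\int_0^\infty\Phi'(s)\exp(-s/\sigma_c)\,ds\ \le\ R\ \le\ \Phi(\sigma_c). \tag{7}
$$

*There is also a positive measure $\Pi$ on $[0,\infty)$ such that*

$$
F(\sigma,\ell)\le F(0,\ell)=\int(\ell-\ell_0)_+\,d\Pi(\ell_0), \tag{8}
$$

*where $y_+=\max(y,0)$. If $\Phi$ is linear, then $R=\Phi(\sigma_c)$ and $F=R\ell/\sigma_c$ at every energy.*

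*Proof.* An object reaches $\sigma=0$ precisely when it survives for a clock time $\sigma(\varepsilon_0)$. This gives the inspiral probability.

Objects cross a given energy, within $d\ell$, at the rate $F\Delta\,dp=F\lambda\,d\ell$. Those that entered between $\sigma+s$ and $\sigma+s+ds$ contribute $\Phi'(\sigma+s)\,ds\;G\lambda\,d\ell$. Summing over $s$ gives (6). The total rate of crossing that energy is

$$
R(\sigma)=\int_0^\infty\Phi'(\sigma+s)S(s)\,ds,\qquad R=R(0). \tag{9}
$$

The mean-time formula and the Markov property at time $s_1$ give

$$
\int_0^\infty G\,ds=\ell,\qquad
\int_{s_1}^\infty G\,ds=\langle\min(X_{s_1},\ell)\rangle\le \ell\,S(s_1). \tag{10}
$$

Set $Z(s_1)=\int_{s_1}^\infty S\,ds$. Integrating (10) against $\lambda\,d\ell$ shows that $Z(0)=\sigma_c$ and $Z\le-\sigma_cZ'$. Hence $Z(s_1)\le\sigma_c\exp(-s_1/\sigma_c)$, a comparison familiar from reliability theory [29]. Together with $S\le1$, this yields

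$$
\int_0^{s_1}\exp(-s/\sigma_c)\,ds
\le\int_0^{s_1}S\,ds
\le\min(s_1,\sigma_c). \tag{11}
$$

Because $\Phi'$ is non-negative and non-increasing, it is a superposition of steps. That is, $\Phi'(s)=\int\mathbf 1_{s<s_1}\,d\Lambda(s_1)$ for a positive measure $\Lambda$ on $(0,\infty]$. Integrating (11) against $\Lambda$ proves (7).

Monotonicity of $\Phi'$ in (6) gives the inequality in (8). Subtracting the two identities in (10) gives

$$
\int_0^{s_1}G\,ds=\langle(\ell-X_{s_1})_+\rangle .
$$

Integrating this against $\Lambda$ gives the representation in (8). For constant $\Phi'$, equations (6), (9) and (10) give $F=\Phi'\ell$ and $R=\Phi'\sigma_c$. ∎

For the power law (5), equation (7) reads

$$
\Gamma(1+\beta)\le R/\Phi(\sigma_c)\le1. \tag{12}
$$

Since $\Gamma(9/5)=0.931$, the rate in a Bahcall–Wolf cusp is fixed to within 7% by $\sigma_c$. A relativistic energy loss, such as that of [6], therefore needs only to be inserted into (3).

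The condition $\sigma(\varepsilon_c)=\sigma_c$ defines a critical energy, and a critical semi-major axis $a_c$, with no adjustable constant.

### 3.2 Capture Parameters

For the quadrupole law (1), define

$$
x=\left(\frac{p_{\rm lc}}{p}\right)^{5/4},\qquad
\tau=\frac{s}{4\sigma_c},\qquad\text{where}\quad
\sigma_c=\frac4{25}\,p_{\rm lc}\Delta(p_{\rm lc}).
$$

Below, $J_\nu$, $I_\nu$ and $K_\nu$ are Bessel functions, and $j_n$ is the $n$th positive zero of $J_0$.

**Result 2.** *The inspiral probability and the peep rate are*

$$
S(\sigma)=\sum_{n=1}^\infty\frac{2}{j_nJ_1(j_n)}
\exp\left(-\frac{j_n^2\sigma}{4\sigma_c}\right), \tag{13}
$$

$$
F=\frac45\int_0^\infty\Phi'(\sigma+4\sigma_c\tau)\,H(\tau,x)\,d\tau,\qquad
H=\sum_{n=1}^\infty\frac{2J_0(j_nx)}{J_1(j_n)^2}\exp(-j_n^2\tau). \tag{14}
$$

*For the supply (5) with $1/4<\beta\le1$,*

$$
\frac{R}{\Phi(\sigma_c)}
=4^\beta\,\Gamma(1+\beta)\sum_{n=1}^\infty\frac{2}{j_n^{1+2\beta}J_1(j_n)}. \tag{15}
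$$

*The capture value of $x$ has distribution $g_\beta(x)\,x\,dx$ on $(0,1)$. Here $g_1=4\ln(1/x)$, and for $0<\beta<1$,*

$$
g_\beta(x)=\frac{2\beta\,4^\beta\,\Phi(\sigma_c)}{\Gamma(1-\beta)\,R}
\int_0^\infty k^{1-2\beta}
\left[K_0(kx)-\frac{K_0(k)}{I_0(k)}I_0(kx)\right]dk. \tag{16}
$$

*Proof.* We have $\lambda=\tfrac{25}{4}\sigma_cx^2$ and $\partial_\ell=-\tfrac54x\partial_x$. Therefore

$$
\frac1\lambda\,\partial_\ell^2=\frac1{4\sigma_c}\,\frac1x\,\partial_x(x\,\partial_x).
$$

This is the radial Laplacian on a unit disc. The cusp lies at its centre, and the loss cone is its absorbing rim.

The function $H$ is the classical heat kernel for a source at the centre [30], normalized so that $Hx\,dx$ is a probability. Equating this with $G\lambda\,d\ell$ gives $G=H/(5\sigma_c)$, and (6) becomes (14).

The identity $\int_0^1xJ_0(j_nx)\,dx=J_1(j_n)/j_n$ gives (13). Inserting (13) into (9) gives (15). Termwise integration is justified because the resulting terms are $O(n^{-1/2-2\beta})$.

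The capture distribution is $F(0,\ell)\lambda\,d\ell/R$, so

$$
R\,g_\beta=\beta\,4^\beta\,\Phi(\sigma_c)\int_0^\infty\tau^{\beta-1}H\,d\tau.
$$

The Laplace transform $\int_0^\infty\exp(-k^2\tau)H\,d\tau$ solves the modified Bessel equation of order zero. It vanishes at $x=1$ and behaves as $-\ln x$ at the origin. It is therefore the bracket in (16). Now substitute

$$
\tau^{\beta-1}=\frac{2}{\Gamma(1-\beta)}\int_0^\infty k^{1-2\beta}\exp(-k^2\tau)\,dk
$$

and exchange the integrals, whose integrands are positive. This proves (16). The case $\beta=1$ follows from Result 1. ∎

Equation (13) also holds for every law $\Delta\propto p^{-b}$ with $b>1$, because $x=\exp[-(b-1)\ell/2]$ produces the same generator.

**The capture distribution.** For $\beta=1$, the fraction of EMRIs captured above $p$ is

$$
\left(\frac{p_{\rm lc}}p\right)^{5/2}\left(1+\frac52\ln\frac p{p_{\rm lc}}\right).
$$

The median is $p\simeq31M$. For $\beta<1$, we drop the negative term in (16) and use $\int_0^\infty k^{1-2\beta}K_0(k)\,dk=4^{-\beta}\Gamma(1-\beta)^2$. The fraction is then at most

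$$
\Gamma(1-\beta)\,\frac{\Phi(\sigma_c)}R\left(\frac{p_{\rm lc}}p\right)^{5\beta/2}. \tag{17}
$$

The exponent agrees with [14, 15].

For $\beta=4/5$, the sum in (15) is $0.3935-0.0692+0.0270-0.0141+\cdots\simeq0.3423$. Thus $R\simeq0.967\,\Phi(\sigma_c)$, and (17) becomes $4.75\,(p_{\rm lc}/p)^2$. Fewer than 9% of captures lie above the limit of $120M$ adopted in [3]. Below that limit, the distribution is far from the uniform one used in [4].

The term dropped from (16) is exactly the effect of the plunge boundary. Extending the solution without that boundary down to $p_{\rm lc}$ would therefore overestimate the Bahcall–Wolf rate by a factor of 4.75.

**A check against published values.** Removing the boundary replaces $H$ by $(2\tau)^{-1}\exp(-x^2/4\tau)$. Put $\alpha=1-\beta$ and $\zeta=\sigma_cx^2/\sigma$. Substituting $y=\sigma/(4\sigma_c\tau)$ in (14) gives

$$
\frac F{\Phi'(\sigma)}
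=\frac25\int_0^\infty\frac{y^{\alpha-1}\exp(-\zeta y)}{(1+y)^\alpha}\,dy
=\frac25\,\Gamma(\alpha)\,U(\alpha,1,\zeta),
$$

where $U$ is Tricomi's function.

Kaur et al. [14] use the periapsis in units of the value at which $p\Delta=\kappa\varepsilon$. Call this variable $Y$. For $\gamma_f=7/4$ we have $\sigma=4\kappa\varepsilon/5$, so $\zeta=Y^{-5/2}/5$. They define constants $c_0$ and $c_1$ by the limits $\ln Y+c_0$ at large $Y$ and $2c_1Y^{2\gamma-3}$ at small $Y$. The standard limits of $U$ give

$$
c_1=5^{\alpha-1}\Gamma(\alpha),\qquad
c_0=\tfrac25\left[\ln5-\psi(\alpha)-2\gamma_E\right], \tag{18}
$$

where $\psi$ is the digamma function and $\gamma_E$ is Euler's constant. Table 1 compares these with all their tabulated cases having $0<\beta<1$.

**Table 1.** Equation (18) and the numerical values of Kaur et al. (2024).

| $\gamma$ | $c_1$, exact | $c_1$, from [14] | $c_0$, exact | $c_0$, from [14] |
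|---|---|---|---|---|
| 121/80 | 20.21 | 20.2 | 40.41 | 40.4 |
| 61/40 | 10.21 | 10.2 | 20.40 | 20.4 |
| 31/20 | 5.218 | 5.22 | 10.39 | 10.4 |
| 7/4 | 1.267 | 1.27 | 2.298 | 2.30 |

### 3.3 Repeated Peeps vs Single Bursts

We first put the known parabolic spectrum [7, 8] in a convenient form. With $\xi=(2\pi f/3)(p^3/M)^{1/2}$, it is $dE/d\xi=\mu\Delta\,w(\xi)$, where

$$
w(\xi)=\frac{144}{425\pi^2}\left[27\xi^4\left(K_{1/3}^2+K_{2/3}^2\right)
-9\xi^3K_{1/3}K_{2/3}+\xi^2K_{1/3}^2\right]. \tag{19}
$$

The Bessel functions have argument $\xi$.

To check (19), write the orbit as $x_1+ix_2=(p/2)(1+iy)^2$ and $t=t_0(y+y^3/3)$, with $t_0=(p^3/4M)^{1/2}$. Set $u=3\xi/2$. In units of $p^2t_0/(2\sqrt3\,u)$, the Fourier transforms of $r^2$, $x_1^2-x_2^2$ and $2x_1x_2$ are

$$
-4K_{1/3}/u,\qquad 16K_{2/3}-4K_{1/3}/u,\qquad 16iK_{1/3}.
$$

Their squared moduli, with weights $\mu^2/6$, $\mu^2/2$ and $\mu^2/2$, sum to the squared trace-free quadrupole $|\tilde Q_{ij}|^2$. Then $dE/d\omega=\omega^6|\tilde Q_{ij}|^2/5\pi$ gives (19). The three terms in its bracket integrate to $(945-105+10)\pi^2/288$ [31], confirming that $\int w\,d\xi=1$.

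Oliver et al. (2024) found that a train of peeps has higher Fourier peaks than one burst, and questioned the parabolic approximation. The next result shows that the approximation remains accurate for the smoothed energy spectrum per passage, which is what determines a mean background.

**Result 3.** *Let a Keplerian orbit with $1/2\le e<1$ radiate quadrupole energy $E_n$ per period in harmonic $n$. Let $W(f)=\int\hat W(t)\exp(2\pi ift)\,dt$, with $\hat W$ real, even and integrable. Then*

$$
\left|\sum_{n\ge1}\frac{E_n}{\mu\Delta}W(n/P)-\int_0^\infty W(f)\,w(\xi)\,d\xi\right|
\le C(1-e)\int|\hat W|\,dt+2\int_{|t|>P/4}|\hat W|\,dt, \tag{20}
$$

*where $C$ is an absolute constant and the parabola has the same $p$.*

*Proof.* Measure time in units of $(p^3/M)^{1/2}$, and let $C$ denote constants that may change from line to line. With true anomaly $\varphi$, set $v=p/r=1+e\cos\varphi$, so that $\dot\varphi=v^2$.

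The equations of motion make $\ddot Q_{ij}$ a polynomial in $e$, $\cos\varphi$ and $\sin\varphi$. Its time derivative is therefore proportional to $A_e=v^2B$, where the tensor $B$ is another such polynomial. Choose the constant factor so that the parabolic signal has $\int|A_1|^2dt=1$.

At fixed time,

$$
\partial_e\varphi=2v^2\int_0^\varphi\frac{\cos\varphi'}{v(\varphi')^3}\,d\varphi'.
$$

For $|\varphi|\le\pi$, the function $v$ lies within constant factors of $(1-e)+(\pi-|\varphi|)^2$. Hence $|\partial_e\varphi|\le Cv^{-1/2}$ and $|\sin\varphi|\le Cv^{1/2}$. It follows that $|\partial_ev|\le C$ and $|\partial_eA_e|\le Cv$.

Over one period, $\int v^2dt=2\pi$, so the $L^2$ norm of $\partial_eA_e$ is bounded uniformly in $e$. The period increases with $e$ at fixed $p$. Integrating from $e$ to 1 therefore bounds the norm of $A_e-A_1$ on $|t|<P/2$ by $C(1-e)$.

On the ellipse for $P/4<|t|<P/2$, and on the parabola for $|t|>P/2$, we have $v\le C(1-e)$. These portions span an angle at most $C(1-e)^{1/2}$. They carry energy at most $C\int v^2d\varphi\le C(1-e)^{5/2}$.

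By Parseval's theorem, the two terms on the left of (20) are the integrals of $\hat W(t)$ against

$$
\int_{-P/2}^{P/2}A_e(t')\cdot A_e(t'-t)\,dt'
\qquad\text{and}\qquad
\int_{-\infty}^\infty A_1(t')\cdot A_1(t'-t)\,dt'.
$$

For $|t|\le P/4$, neighbouring periods overlap only in the outer portions just estimated. The Cauchy–Schwarz inequality then bounds the difference of the correlations by $C(1-e)$. For other $t$, each has modulus at most 1, because the energy per orbit increases with $e$ at fixed $p$ [5]. Integrating against $|\hat W|$ proves (20). ∎

The last term in (20) is small when $W$ varies slowly over the line spacing $1/P$. Repetition concentrates energy into lines, while the energy per passage in a broad band is unchanged to leading order.

### 3.4 Spectrum of the Peep Population

Count a passage as a peep when $e\ge e_*$. This means $\varepsilon\le\varepsilon_*\exp(-\ell)$, where we define

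$$
\varepsilon_*=\frac{(1-e_*^2)M}{2p_{\rm lc}},\qquad
f_0=\frac3{2\pi}\left(\frac M{p_{\rm lc}^3}\right)^{1/2}
\simeq1.5\ \mathrm{mHz}\,\frac{10^6M_\odot}M.
$$

Assigning the spectrum (19) to each passage, the peep luminosity of a nucleus per unit $\ln f$ is

$$
\mathcal L(f)=\mu\int_0^\infty d\ell\,\lambda\,\xi w(\xi)
\int_0^{\varepsilon_*\exp(-\ell)}F\,d\varepsilon,\qquad
\xi=\frac f{f_0}\exp(3\ell/2). \tag{21}
$$

This includes every object, whatever its eventual fate. Define the universal function

$$
V(\nu)=\frac{25}9\int_\nu^\infty\left(\frac\nu\xi\right)^{7/3}
\ln\left(\frac\xi\nu\right)w(\xi)\,d\xi. \tag{22}
$$

**Result 4.** *For quadrupole emission and every concave supply,*

$$
\mathcal L(f)\le\mu R\varepsilon_*\max V<0.44\,\mu R\varepsilon_*,
\qquad
\int\mathcal L\,d\ln f\le\frac{25}{49}\,\mu R\varepsilon_*. \tag{23}
$$

*For $\beta=1$, the spectrum is exactly $\mathcal L=\mu R\varepsilon_*V(f/f_0)$. The constants $\max V$ and $25/49$ therefore cannot be reduced. For any supply of the form (5), define*

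$$
\mathcal L_0(f)=\mu R\varepsilon_*\int_0^1g_\beta(x)\,x^{9/5}\,\xi w(\xi)\,dx,
\qquad \xi=x^{-6/5}f/f_0. \tag{24}
$$

*Then $\mathcal L\le\mathcal L_0$ at every frequency, and*

$$
\int(\mathcal L_0-\mathcal L)\,d\ln f
\le\mu\int_0^{\varepsilon_*}\min\{R,\Phi(\sigma(\varepsilon))\}\,d\varepsilon. \tag{25}
$$

*Proof.* For a general supply, let $\mathcal L_0$ be (21) with $F$ replaced by $F(0,\ell)$. For a power law this is (24). Equation (8) gives $\mathcal L\le\mathcal L_0$, with equality for linear $\Phi$.

Since $\lambda=\tfrac{25}4\sigma_c\exp(-5\ell/2)$, equation (8) also gives

$$
\frac{\lambda F(0,\ell)}R
=\int\frac{25}4(\ell-\ell_0)_+\exp\left[-\tfrac52(\ell-\ell_0)\right]d\hat\Pi(\ell_0),
$$

where $d\hat\Pi=(\sigma_c/R)\exp(-5\ell_0/2)\,d\Pi$. Integration over $\ell$ shows that $\hat\Pi$ has total mass one. Thus every capture distribution is a mixture of copies of the $\beta=1$ distribution, shifted to larger $p$.

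Insert this mixture into (21) and change variable from $\ell$ to $\xi$. The result is

$$
\mathcal L_0(f)=\mu R\varepsilon_*\int\exp(-\ell_0)\,
V\!\left(\frac f{f_0}\exp(3\ell_0/2)\right)d\hat\Pi(\ell_0). \tag{26}
$$

For $\beta=1$, the measure $\hat\Pi$ is concentrated at zero.

The maximum of $y^{-7/3}\ln y$ for $y\ge1$ is $\tfrac37\exp(-1)$. Since $w$ is a probability density,

$$
V\le\frac{25}{21}\exp(-1)<0.44,\qquad
\int V\,d\ln\nu=\frac{25}9\left(\frac37\right)^2=\frac{25}{49}.
$$

Together with $\ell_0\ge0$ in (26), these prove (23).

Finally, (9) and $S\le1$ imply

$$
R-R(\sigma)\le\int_0^\infty[\Phi'(s)-\Phi'(s+\sigma)]\,ds\le\Phi(\sigma).
$$

Also $R-R(\sigma)\le R$. Integrate $\mathcal L_0-\mathcal L$ over $\ln f$ and extend the energy integral to $\varepsilon_*$. This bounds it by $\mu\int_0^{\varepsilon_*}[R-R(\sigma)]\,d\varepsilon$, which proves (25). ∎

In a Bahcall–Wolf cusp, $\Phi=\Phi(\sigma_c)\,\varepsilon_c/\varepsilon$. For $\varepsilon_c<\varepsilon_*$, the right side of (25) is then at most

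$$
1.04\,\mu R\,\varepsilon_c\left[1+\ln(\varepsilon_*/\varepsilon_c)\right].
$$

For $M=10^6M_\odot$, $a_c=0.01$ pc and $e_*=0.9$, this is below $0.004\,\mu R\varepsilon_*$. To that accuracy, the density and relaxation time of the cusp affect the spectrum only through $R$.

### 3.5 Effect on the LISA Noise

By Phinney's theorem [32], the present energy density per unit $\ln f$ is

$$
\rho_{\rm peep}(f)=\int\frac{dt}{1+z}\sum\mathcal L\big((1+z)f\big),
$$

where the sum runs over the nuclei in a unit comoving volume. Result 4 gives

$$
\rho_{\rm peep}(f)<0.44\,\varepsilon_*\,\rho_E,\qquad
\rho_E=\int\frac{dt}{1+z}\sum\mu R. \tag{27}
$$

Since $\varepsilon_*=(1-e_*^2)/32$, the MBH mass function enters only through $\rho_E$.

For a flat cosmology with $\Omega_m=0.3$ and $H_0=70\ \mathrm{km\,s^{-1}Mpc^{-1}}$, we have $\int dt/(1+z)\simeq7.4$ Gyr. A constant comoving EMRI rate $\dot n$ with mean CO mass $\bar\mu$ thus gives

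$$
\rho_E<75\,\mathcal N\ M_\odot\,\mathrm{Mpc^{-3}},\qquad
\mathcal N=\frac{\dot n}{1\ \mathrm{Gpc^{-3}\,yr^{-1}}}\;\frac{\bar\mu}{10M_\odot}.
$$

The characteristic strain obeys $h_c^2=4\rho_{\rm peep}/\pi f^2$. The mean fractional increase of noise power in one LISA channel is $\eta=h_c^2/(fS_{\rm ch})$, where $S_{\rm ch}$ is twice the two-channel sensitivity of Robson et al. (2019) [33]. Dropping the Galactic foreground and factors greater than one from their analytic curve gives

$$
S_{\rm ch}\ge\frac{20}{3(2.5\times10^9)^2}
\left[2.25\times10^{-22}+\frac{2.66\times10^{-32}}{(f/\mathrm{Hz})^4}\right]\mathrm{Hz^{-1}}.
$$

The product of $f^3$ with the right side is smallest at 2.5 mHz, where it is $1.51\times10^{-47}\ \mathrm{Hz^2}$. In physical units, $\pi f^3S_{\rm ch}/4$ therefore exceeds $2.6\,M_\odot\,\mathrm{Mpc^{-3}}$. Combining this with (27),

$$
\boxed{\ \eta(f)<0.40\,(1-e_*^2)\,\mathcal N\quad\text{at every frequency.}\ } \tag{28}
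$$

This is $0.008\,\mathcal N$ for the threshold $e_*=0.99$ of [3], and $0.076\,\mathcal N$ for the threshold $e_*=0.9$ of [4].

**Beyond the quadrupole approximation.** Let $\varepsilon_*$ now denote the largest binding energy of any orbit counted as a peep. For any loss law, (9) bounds the total peep luminosity by

$$
\mu\int_0^{\varepsilon_*}R(\sigma(\varepsilon))\,d\varepsilon\le\mu R\varepsilon_*.
$$

Whatever the waveform, it follows that

$$
\int\eta\,d\ln f<29\,\varepsilon_*\,\mathcal N. \tag{29}
$$

For Schwarzschild geodesics with geodesic eccentricity at least $e_*$, the largest binding energy occurs on the separatrix and is $1-[8/(9-e_*^2)]^{1/2}$. For $e_*=0.9$, the right side of (29) is $0.34\,\mathcal N$.

**Comparison with the simulated backgrounds.** The first two backgrounds of [4] include only four years of emission for each capture. In a steady state, each capture contributes the energy of its whole peep stage.

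The difference is large. Take $M=10^6M_\odot$, $\mu=10M_\odot$, $p=30M$ and $e=0.95$. This orbit makes about 760 passages in four years and, by (1), radiates $9\times10^{-6}\mu$. Its whole peep stage, down to $e=0.9$, radiates $3.2\times10^{-3}\mu$, about 350 times more. Older sources must therefore be included, and (21) includes them without an assumed multiplier.

Their inclusion need not obscure other sources. The catalogue of [4] contains 1470 captures in four years within $z=3$, a comoving volume of about $1100\ \mathrm{Gpc^3}$. Read as a constant rate with $\bar\mu\simeq20M_\odot$, it gives $\mathcal N\simeq0.7$. Equation (28) then limits the rise in noise power to about 5%.

Such a small rise is compatible with a large SNR as defined in [4]. Their statistic is $\mathrm{SNR}^2=4\int|\tilde X|^2/S_n\,df$, summed over two channels with signal $X$ and noise spectrum $S_n$. For a stationary background observed for a time $T_{\rm obs}$, its mean is $4T_{\rm obs}\int\eta\,df$. An SNR of 145 in four years corresponds to $\int\eta\,df\simeq0.04$ mHz, or a 4% rise across 1 mHz.

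## 4. Conclusion

Using a function of the binding energy as a clock separates the capture process from the properties of the surrounding cusp. For quadrupole emission, the process becomes heat conduction in a disc. This gives the inspiral probability (13), the peep rate (14), the EMRI rate (15) and the capture distribution (16) with the plunge boundary included. When the boundary is removed, the solution reproduces published numerical constants in closed form.

The capture distribution and the number of peeping sources, which were inputs in [3, 4], are consequently determined by the dynamics. The resulting spectrum is (21), or (24) with the error bound (25), and it obeys the sharp limits (23). By (28), peeps with $e\ge0.9$ can double the LISA noise power only if $10M_\odot$ objects inspiral at more than about $13\ \mathrm{Gpc^{-3}\,yr^{-1}}$. The EMRI rate itself remains uncertain.

These conclusions have the limits of the model.

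- It assumes a steady cusp and a plunge boundary independent of inclination, and it neglects corrections of order $1-e_*$. MBH spin [19] is not included.
- It requires small changes per orbit, in particular $\Delta\ll\varepsilon_c$. It does not describe the "cliffhanger" inspirals found around lighter MBHs [17], or fly-bys from a full loss cone.
- The quadrupole spectrum is accurate to about 10% only for periapses beyond roughly $20M$ [8], and many captures lie closer. The constants in (23) and (28) are therefore leading-order values. Result 1 and (29) do not use this approximation.

Relativistic single-passage spectra, such as the numerical kludge spectra of [3], can replace (19) in (21), with the population supplied by Result 1. For $\beta=1$ that population is $F=(R/\sigma_c)\ln(p/p_{\rm lc})$ for every loss law, so no simulation of the population would be needed.
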